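# Classical Local Search for Random Satisfiable $k$-SAT with $\Omega(4^k n/k^2)$ Clauses

Claude

*Autonomous unpublished manuscript*

## Abstract

Above the satisfiability threshold, satisfiable random $k$-SAT formulas are exponentially rare, and conditioning on satisfiability makes their clauses dependent. Wu proposed a quantum algorithm that solves such formulas in polynomial time on average when there are $m=\Omega(n^{2+\epsilon})$ clauses. Earlier classical algorithms solve most of them at a sufficiently large constant density, but without a bound on the average cost of solving all of them.

We give deterministic classical algorithms that solve every satisfiable formula. Under the uniform distribution on satisfiable formulas, we prove that:

- for every $k\ge3$, the expected running time is linear when $m\ge C\,4^kn/k^2$, where $C$ is an absolute constant;
- for every $\epsilon>0$ and all large $k$, the running time is polynomial on average, in Levin's sense, when $m\ge(1+\epsilon)\,4^kn/(ek^2)$.

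The second density is matched by a low-degree lower bound. In the binomial planted model with at most $(1-\epsilon)\,4^kn/(ek^2)$ expected clauses and $k$ large, no polynomial of degree $n/k^{10}$ estimates a planted value with mean squared error below $1-1/k$.

## 1 Introduction

An instance of $k$-SAT is a conjunction of $m$ clauses on $n$ Boolean variables, each clause being a disjunction of $k$ literals on distinct variables. The problem is NP-complete for $k\ge3$, but this leaves open how hard it is on average [Lev86].

The model $F(n,m,k)$ draws the clauses independently and uniformly. Its formulas pass from satisfiable to unsatisfiable at a density $m/n=r_k\sim2^k\ln2$ [DSS22, Car26]. Conditioning on satisfiability gives the uniform model $F_s(n,m,k)$. Following Wu [Wu24], we write max-$k$-SSAT for the task of finding a solution of a satisfiable formula.

The planted model $F_f(n,m,k)$ first picks a uniform assignment and then draws independent uniform clauses that it satisfies. This weights each formula by its number of solutions. At constant density the weights vary exponentially, so results for $F_f$ do not automatically hold for $F_s$. We study the following question:

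> *How many clauses make max-$k$-SSAT polynomial on average under $F_s(n,m,k)$, and is a quantum computer needed?*

The main theorem of [Wu24] gives the bound $m=\Omega(n^{2+\epsilon})$ with a quantum algorithm. There is also a substantial classical literature. Most uniform satisfiable formulas were shown to be easy in the dense regime [KP92] and at logarithmic density [BBG02]. Chen [Che03] obtained low exponential time at constant density. Three results at sufficiently large constant density are closest to ours.

- Coja-Oghlan, Krivelevich and Vilenchik [CKV07] solve the **uniform** model in polynomial time **with high probability**.
- Krivelevich and Vilenchik [KV06], building on [AK97, Fla03], solve the **planted** model in **expected** almost linear time.
- Krivelevich, Sudakov and Vilenchik [KSV09] solve, with high probability, the process that accepts random clauses whenever they preserve satisfiability.

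These algorithms begin with a majority vote on the signs of each variable. That vote is biased by about $2^{-k}\sqrt{km/n}$ standard deviations, so it becomes accurate only at densities of order $4^k/k$. A remark in [KSV09] asserts that density $O(2^k)$ suffices, but the proofs there are written for $k=3$. We return to this remark in Section 3.

We improve both the guarantee and the density. To our knowledge, Theorem 1(i) is the first expected polynomial time bound for the uniform model at constant density, and the bound is linear. Its density is below the majority-vote scale by a factor of order $k$. Theorem 1(ii) reaches the leading constant $1/e$, and Theorem 2 shows that low-degree polynomials fail below this constant in the planted model.

Several ingredients come from earlier work. Unassigning weakly supported variables and then solving small components goes back to [AK97, Fla03]. Searching over increasingly large corrections is used in [KV06], and breaking up components with fresh clauses is used in [KSV09]. Our local search combines the usual analysis of projected stochastic gradient methods [NJLS09] with an exponential drift bound [Haj82]. The recursion $u\mapsto\lambda e^u$, with its threshold $1/e$, is familiar from hidden clique and community problems [DM15, Mon15]. The lower bound uses the framework of Schramm and Wein [ScW22] and the dual-certificate method of Sohn and Wein [SoW25], with a certificate constructed here for hard constraints.

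Throughout, $k$ and $\epsilon$ are fixed and $n$ is large in terms of them. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$ and $\epsilon$, but not on $m$ or $n$. We write $o_k(1)$ for a quantity that tends to zero as $k\to\infty$. Absolute constants are not optimized.

## 2 Results

We first isolate one property of the clause distribution, called admissibility, that replaces independence. We then describe two search routines. Their guarantees, Lemmas 2.2 and 2.3, are proved in Appendix B. Converting their output into an exact solution gives the following theorem, in which $T$ is the running time.

**Theorem 1 (main theorem).** *Let the input be drawn from $F_s(n,m,k)$, or from any other admissible distribution. In each of the following cases, a deterministic classical algorithm solves every satisfiable instance and meets the stated bound.*

*(i) There is an absolute constant $C$ such that, for every $k\ge3$ and $m\ge C\,4^kn/k^2$,*
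$$\mathbb E\,T=O(m).$$

*(ii) For every $\epsilon>0$ and $k\ge k_0(\epsilon)$ there is $\rho>0$ such that, for $m\ge(1+\epsilon)\,4^kn/(ek^2)$,*
$$\mathbb E\,(T/m)^\rho=O(1).$$

*In particular, max-$k$-SSAT is polynomial on average in both ranges.*

### 2.1 Search algorithms

#### 2.1.1 From satisfiable instances to admissible distributions

Assignments are vectors in $\{\pm1\}^n$. A clause $c$ has a variable set $V(c)$ and signs $s_{c,v}$. The literal of $v$ is true under $t$ if $t_v=s_{c,v}$. We say that $v$ *supports* $c$ if its literal is the only true one. There are $M=2^k\binom nk$ clauses, and the set $S_t$ of those satisfied by $t$ has size $M'=(1-2^{-k})M$.

A formula $\Phi$ is a sequence of clauses. A *block* is a run of consecutive clauses, counted with multiplicity. The *backbone* of a satisfiable formula consists of the variables that take the same value in all solutions. Adding clauses while preserving satisfiability keeps these variables and their values.

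**Definition.** A distribution on satisfiable formulas is *admissible* if the following holds for every proper prefix of positive probability. Given the prefix, the law of the next clause is a mixture of uniform distributions on sets $\mathcal A$, each containing $S_t$ for some solution $t$ of the prefix.

**Lemma 2.1.** *The models $F_s$ and $F_f$ are admissible. So is the process that draws each clause uniformly among those preserving satisfiability.*

*Proof.* For $F_s$, condition also on all later clauses. The remaining clause is uniform among those that keep the formula satisfiable, and these include $S_t$ for any solution $t$ of the other clauses. For $F_f$, condition on the planted assignment. The third case is immediate. ∎

Let $a$ be a sufficiently large absolute multiple of $8$, and put
$$\delta=\frac1{400k},\qquad p_0=\frac{k}{2^{k+1}n},\qquad b=a2^kn,\qquad\text{so that}\quad bp_0=\frac{ak}2 .$$
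Call $Q\subseteq[n]$ *large* if $|Q|\ge(1-\frac1{2k})n$. Since $(1-\frac1{2k})^{k-1}>\frac12$, a large set satisfies
$$\binom{|Q|-1}{k-1}\ge p_0M. \tag{1}$$
Given a partial assignment $x$, a clause *forces* an unassigned variable $v$ if it contains $v$ and all its other literals are false under $x$.

Conditionally on any prefix, the next clause of an admissible formula has three properties.

- **(A1)** Each clause has probability at most $1/M'$.
- **(A2)** Fix $v$ and $k-1$ literals on other distinct variables. The two clauses that complete them with a literal of $v$ have total probability at least $1/M$. If $v$ is in the backbone of the prefix, the completion by its true literal alone has probability at least $1/M$.
- **(A3)** Let $x$ be a partial assignment with large domain $Q$, determined by the prefix. For $R$ disjoint from $Q$, the clause forces a variable of $R$ with probability at least $|R|p_0$.

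The first two follow from $\mathcal A\supseteq S_t$. The third follows from (A2) and (1).

#### 2.1.2 Fractional local search

The search keeps a vector $x\in[-1,1]^n$. It uses a small absolute rational constant $\theta>0$ and a mesh $\xi\le4^{-k}$, where $1/\xi$ is an integer depending only on $k$. Both are fixed in Appendix B.1. Let $[y]$ be the result of clipping $y$ to $[-1,1]$ and rounding to a nearest multiple of $\xi$.

The routine **Search** reads a block once. On clause $c$ it simultaneously sets, for all $v\in V(c)$,
$$x_v\leftarrow\big[x_v+\theta2^{-k}\Gamma_v\big],\qquad \Gamma_v=s_{c,v}\prod_{u\in V(c)\setminus v}\Big(1-\frac{s_{c,u}x_u}{4}\Big). \tag{2}$$
Here $2^{-k}\Gamma$ is the gradient of the multilinear extension of the clause, evaluated at $x/4$. Shrinking the argument lets the signal dominate the noise with one fixed step size. Each update takes constant time.

Suppose $B$ is contained in the backbone of a prefix, with values $\tau_v$. We measure progress by
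$$D(x)=\sum_{v\in B}(\tau_v-x_v)^2 .$$
The algorithm knows neither $B$ nor $\tau$.

**Lemma 2.2.** *There is an absolute constant $C_1\ge1$ with the following property. Condition on a prefix, with $|B|\ge(1-\delta)n$. Let $x$ be a grid vector determined by the prefix, with $D(x)\le(1-\phi)n$ for some $\phi\in[0,1]$. Run Search from $x$ on the next $\ell$ clauses, where*
$$\frac{C_14^kn}{k^2(1+k\phi)}\le\ell\le C_14^kn .$$
*Except with probability $e^{-3\phi n-n/k}$, the signs of the output agree with $\tau$ on at least $(1-3\delta)n$ variables of $B$.*

The parameter $\phi$ has two uses. Guessing $j$ variables costs a factor $2^j$ but lowers the failure probability to $e^{-3j}$, which gives part (i). Starting from $\phi=U/k$ with $U$ large makes the required block short, which gives part (ii).

#### 2.1.3 Message-passing start

The routine **Start** has a depth parameter $L$. It discards every clause of its block that contains a variable of degree more than $\Delta=8^k$ in that block. On the remaining clauses it sets $x^0_{v\to c}=0$ and iterates
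$$x^{j+1}_{v\to c}=\frac1{2^k-1}\sum_{c'\ni v,\ c'\ne c}s_{c',v}\prod_{u\in V(c')\setminus v}\big(1-s_{c',u}\,x^j_{u\to c'}\big). \tag{3}$$
The output $x_v$ is the level-$L$ expression with no clause excluded, passed through $[\,\cdot\,]$. Degrees and depth are bounded, so the messages take finitely many values and the routine runs in linear time.

**Lemma 2.3.** *For $\lambda>1/e$ and $U>0$ there is $L$ such that the following holds for all large $k$. Condition on a prefix, with $|B|\ge(1-2^{-k^2})n$, and run Start on the next $\lfloor\lambda4^k/k^2\rfloor n$ clauses. Then $D(x)\le(1-U/k)n$ except with probability $e^{-\Omega(n)}$.*

### 2.2 Efficiency on random max-$k$-SSAT

In this subsection $\Phi$ has an arbitrary admissible distribution.

#### 2.2.1 A short prefix fixes most variables

Results on the small diameter and large backbone of the solution set appear in [CKV07, KSV09, FFV11]. We need a version with exponentially small failure probability.

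**Lemma 2.4.** *Except with probability $e^{-3n}$, the first $b$ clauses have a backbone of size at least $(1-\delta)n$. Except with probability $e^{-\Omega(n)}$, the first $b+k^32^kn$ clauses have a backbone of size at least $(1-2^{-k^2})n$.*

*Proof.* Let $t$ solve the first $b$ clauses. Call $R$ *stopping* if none of these clauses has exactly one variable in $R$ and all its other literals false under $t$. The set on which another solution differs from $t$ is stopping, and unions of stopping sets are stopping.

Suppose more than $\delta n$ variables lie outside the backbone. Then either some solution is at distance more than $\delta n$ from $t$, or, by adding difference sets one at a time, there is a stopping set of size in $(\delta n,2\delta n]$.

Fix $t$, and first let the clauses be independent and uniform in $S_t$. A fixed assignment at distance more than $\delta n$ violates at least
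$$\big(1-(1-\delta)^k\big)\binom nk\ge\frac{k\delta}2\binom nk=\delta np_0M$$
clauses of $S_t$. By (1), at least as many clauses of $S_t$ prevent a fixed set of size in $(\delta n,2\delta n]$ from being stopping. So the two alternatives have total probability at most $2^{n+1}e^{-\delta np_0b}=2^{n+1}e^{-an/800}$.

By (A1), a sequence in $S_t^b$ is no more likely under the admissible distribution than under independent sampling. Summing over $t$ gives $2\cdot4^ne^{-an/800}\le e^{-3n}$.

For the second claim, apply (A3) to the backbone just obtained. Every forced variable joins the backbone. With $s=\lceil2^{-k^2}n\rceil$, the probability that some $s$ variables outside it remain unforced after $k^32^kn$ further clauses is at most
$$\binom ns e^{-k^4s/2}\le\big(e\,2^{k^2}e^{-k^4/2}\big)^s\le e^{-s}.\qquad∎$$

#### 2.2.2 Efficiency of peeling

The routine **Peel** takes $x\in\{\pm1\}^n$ and a block of $b$ clauses. Put $h=ak/8$ and start with $H=[n]$. While some $v\in H$ supports, under $x$, fewer than $h$ clauses of the block that lie entirely in $H$, delete $v$ from $H$. With counters this takes linear time.

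List the subsets of $[n]$ by increasing size, breaking ties lexicographically.

**Lemma 2.5.** *Condition on a prefix. Let $x$ be determined by it and agree with its backbone on a set $G$ of at least $(1-3\delta)n$ backbone variables. Run Peel on the next $b$ clauses, and let $0\le j\le n$. Except with probability $2e^{-3j}$, there is a set $W$ among the first $2^j$ subsets such that $H\setminus W$ is large and $x|_{H\setminus W}$ extends to a solution of $\Phi$.*

*Proof.* We first bound the number of deletions. Suppose it exceeds $n/(4k)$, and let $R$ consist of the first $s=\lfloor n/(4k)\rfloor$ deleted variables. Then fewer than $hs$ clauses are supported by a variable of $R$ and have all their other variables outside $R$.

For fixed $R$ we have $|R\cap G|\ge s/2$. By (A2) and (1), each clause has this form with conditional probability at least $p_0s/2$. The count therefore dominates a binomial variable of mean $aks/4=2hs$. A Chernoff bound and a union bound over $R$ give failure probability at most $2^ne^{-aks/32}\le e^{-3n}$.

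Now let $t$ be the lexicographically first solution of $\Phi$, and put $W=\{v\in H:x_v\ne t_v\}$. This set avoids $G$, so $w=|W|\le3\delta n$. Hence $H\setminus W$ is large unless the preceding failure occurs.

Consider a clause inside $H$ that is supported under $x$ by some $v\in W$. Under $t$ it must be satisfied by another variable, which then also lies in $W$. So at least $hw$ clauses are supported by a variable of $W$ and contain a second variable of $W$. For a fixed set of size $w\ge1$, (A1) bounds the conditional probability of such a clause by
$$\frac{w(w-1)\binom{n-2}{k-2}}{M'}\le\frac{2k^2w^2}{2^kn^2}.$$
The probability of $hw$ such clauses is thus at most $(16ekw/n)^{hw}$. Since $16ekw/n\le48ek\delta<1/e$, for large $a$ we have
$$\Big(\frac{16ekw}n\Big)^h\le\Big(\frac{16ekw}n\Big)^7e^{7-h}\le\Big(\frac w{en}\Big)^7 .$$

Write $N_w=(en/w)^w$. A union bound gives $\Pr[|W|=w]\le N_w^{-6}$. The empty set is first in the list, and a set of size $w\ge1$ has position at most $N_w$. So the position of $W$ exceeds $2^j$ with probability at most
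$$\sum_{w\ge1:\ N_w>2^j}N_w^{-6}\le32^{-j}\sum_{w\ge1}e^{-w}\le e^{-3j}.\qquad∎$$

#### 2.2.3 Efficiency of completion

The routine **Complete** takes a partial assignment $x$ and the last block of $\Phi$. It gives up if the domain $Q$ of $x$ is not large. Otherwise it proceeds in three steps.

1. Each variable forced under $x$ by the last block receives the value required by the first clause that forces it.
2. Two remaining variables are joined if they share a clause of $\Phi$. The simplified formula is solved by exhaustive search on each connected component.
3. The result is returned if it satisfies $\Phi$.

If $x$ extends to a solution, the forced values agree with that solution, so the routine succeeds.

A component $K$ carries $O(|K|^k)$ distinct simplified clauses, and duplicates can be removed with a table. The running time is therefore
$$T_0=O\Big(m+\sum_K3^{|K|}\Big). \tag{4}$$
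The next bound holds whether or not $x$ is correct.

**Lemma 2.6.** *Suppose the last block has length $\ell\ge\max(b,m/k)$, and $x$ is any function of the preceding clauses. Then $\mathbb E\,T_0^2=O(m^2)$.*

*Proof.* Put $d=\ell p_0\ge ak/2$ and $\Lambda=k2^km/n$, so that $1\le\Lambda\le2k4^kd$.

Breadth-first search describes a component $K$ of size $s$ using $j\le s-1$ clauses at distinct positions. The description consists of:

- a root, with $n$ choices;
- the number of child clauses of each of the $s$ variables, with at most $\binom{2s-1}{s}\le4^s$ choices in total;
- for each of these clauses, its position, its identity among the clauses containing its parent, and the subset of its other variables that it discovers, with at most $m\cdot(kM/n)\cdot2^{k-1}\le\Lambda M'$ choices.

Fix a description and reveal $\Phi$ in order. Each specified position holds its specified clause with conditional probability at most $1/M'$. The preceding clauses must make $Q$ large and disjoint from $K$. Given this, (A3) shows that each other clause of the last block avoids forcing a variable of $K$ with conditional probability at most $1-sp_0$. There are at least $\ell-n\ge\ell/2$ such clauses.

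So the description is realized with probability at most $(M')^{-j}e^{-sd/2}$. For large $a$ we have $36\Lambda e^{-d/2}\le1/2$, and therefore
$$\mathbb E\sum_K9^{|K|}\le n\sum_{s\ge1}\big(36\Lambda e^{-d/2}\big)^s\le n .$$
Finally, $(\sum_K3^{|K|})^2\le n\sum_K9^{|K|}$, so (4) gives the claim. ∎

#### 2.2.4 Proof of main theorem

The two algorithms are listed in Appendix C. Each runs its routines on consecutive disjoint blocks and tries more corrections in successive stages. Each ends with exhaustive search, so it solves every satisfiable input.

*Proof of Theorem 1(i).* Algorithm 1 uses blocks of lengths $b$, $\lceil C_14^k/k^2\rceil n$ and $b$, followed by the last block. Since $2^k\le\frac98\,4^k/k^2$, a large absolute $C$ makes the last block longer than $\max(b,m/2)$.

Stage $j$ makes $4^j$ trials. A trial chooses signs for the first $j$ coordinates of the starting vector, with zeros elsewhere, and chooses one of the first $2^j$ sets $W$.

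Let $B$ be the backbone of the first block. One choice of signs agrees with $\tau$ on $B\cap[j]$, and it has $D(x)\le n-j$. Apply Lemma 2.4, then Lemma 2.2 with $\phi=j/n$, then Lemma 2.5. This gives
$$\Pr[\text{all trials of stage }j\text{ fail}]\le e^{-3n}+e^{-3j}+2e^{-3j}\le4e^{-3j}.$$

Each trial is defined whether or not the algorithm reaches it, and by Lemma 2.6 its running time has second moment $O(m^2)$. Stage $j\ge1$ is reached only if stage $j-1$ fails. Cauchy–Schwarz yields
$$\mathbb E\,T\le O(m)\Big(1+\sum_{j\ge1}4^je^{-3(j-1)/2}\Big)+O(2^nm)\,e^{-3n}=O(m),$$
because $4e^{-3/2}<1$. ∎

*Proof of Theorem 1(ii).* Put $\lambda=(1+\epsilon/2)/e$. Choose $U$ with $C_1/(1+U)\le\epsilon/(8e)$, and take $L$ from Lemma 2.3. Before its last block, Algorithm 2 uses blocks of lengths
$$b+k^32^kn,\qquad\Big\lfloor\frac{\lambda4^k}{k^2}\Big\rfloor n,\qquad\Big\lceil\frac{C_14^k}{k^2(1+U)}\Big\rceil n,\qquad b. \tag{5}$$
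For large $k$ they sum to at most $(1+3\epsilon/4)\,4^kn/(ek^2)$. The last block then has length at least $\epsilon m/(4+4\epsilon)\ge\max(b,m/k)$.

Let $\mathcal G$ be the event that the signs produced by Start and Search meet the hypothesis of Lemma 2.5. It is determined by the first three blocks. Lemmas 2.4, 2.3 and 2.2, the last with $\phi=U/k$, give $\Pr[\mathcal G^c]\le e^{-\gamma n}$ for some $\gamma=\gamma(k,\epsilon)\in(0,1]$.

The probability that $\mathcal G$ holds and stage $j$ fails is at most $2e^{-3j}$. The calculation in part (i) therefore gives $\mathbb E[T\mathbf 1_{\mathcal G}]=O(m)$. There are fewer than $2^{n+1}$ trials in all, so (4) gives $T=O(6^nm)$ on every input. With $\rho=\gamma/2$,
$$\mathbb E\,(T/m)^\rho\le1+\frac{\mathbb E[T\mathbf 1_{\mathcal G}]}m+O\big(6^{\rho n}e^{-\gamma n}\big)=O(1).\qquad∎$$

## 3 Landscape of average-case complexity

We now show that $4^k/(ek^2)$ is also a barrier for low-degree estimation. We use the binomial planted model. It draws $t$ uniformly and includes each clause of $S_t$ independently with probability $p=m/M'$. Let $X_c$ indicate that $c$ is included.

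**Theorem 2.** *Let $\epsilon>0$, $k\ge k_0(\epsilon)$, $n\ge n_0(k)$ and $m\le(1-\epsilon)\,4^kn/(ek^2)$. For every variable $v$ and every real polynomial $f$ in $(X_c)$ of degree at most $n/k^{10}$,*
$$\big(\mathbb E[f\,t_v]\big)^2\le\frac{\mathbb E[f^2]}k,\qquad\text{and hence}\qquad\mathbb E(f-t_v)^2\ge1-\frac1k .$$

Given its size $m'=O(n)$, and listed in random order, this formula is distributed as $F_f(n,m',k)$ conditioned on having distinct clauses. That condition holds with probability $1-o(1)$. Our results therefore give the following picture at fixed density, for large $k$.

- Above $(1+\epsilon)4^k/(ek^2)$, a solution is found in polynomial time with high probability.
- Between $2a\,2^k$ and $(1-\epsilon)4^k/(ek^2)$, with high probability every solution agrees with $t$ on all but $\delta n$ variables, by Lemma 2.4. Yet polynomials of degree $n/k^{10}$ barely improve on the estimate $0$.

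Theorem 2 concerns a restricted class of estimators in the planted model. It does not prove hardness for all algorithms or for $F_s$. It does bear on the remark in [KSV09] that density $O(2^k)$ suffices. Lemma 2.4 confirms that scale for the existence of a large backbone, while Theorem 2 is evidence against it for efficient search.

For the proof, take the estimated variable to be $1$ and put $D_0=n/k^{10}$. Write $t_A=\prod_{u\in A}t_u$. For a clause set $\alpha$ and a function $g$ of a uniform $t$, put
$$\langle g\rangle_\alpha=\mathbb E_t\big[g(t)\,\mathbf 1\{t\text{ satisfies }\alpha\}\big],\qquad\|g\|^2=\mathbb E_t\,g(t)^2 .$$
The first lemma specializes the duality argument of [SoW25].

**Lemma 3.1.** *Suppose functions $u_\beta(t)$ satisfy $\langle t_1\rangle_\alpha=\sum_{\beta\subseteq\alpha}\langle u_\beta\rangle_\alpha$ whenever $|\alpha|\le D_0$. Put $\bar p=p/(1-p)$. Then every $f$ of degree at most $D_0$ satisfies*
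$$(\mathbb E[f\,t_1])^2\le\mathbb E[f^2]\sum_\beta\bar p^{\,|\beta|}\|u_\beta\|^2 .$$

*Proof.* Write $X_c=J_c\mathbf 1\{c\in S_t\}$, where the $J_c$ are Bernoulli$(p)$ variables independent of each other and of $t$. The products $\chi_\beta=\prod_{c\in\beta}\frac{J_c-p}{1-p}$ are orthogonal, with $\mathbb E\chi_\beta^2=\bar p^{\,|\beta|}$. Moreover,
$$\mathbb E\Big[\chi_\beta\prod_{c\in\alpha}J_c\Big]=p^{|\alpha|}\mathbf 1\{\beta\subseteq\alpha\}.$$
So $\sum_\beta\chi_\beta u_\beta(t)$ and $t_1$ have the same inner product with every monomial $\prod_{c\in\alpha}X_c$ with $|\alpha|\le D_0$. Apply Cauchy–Schwarz. ∎

We construct the $u_\beta$ by repeatedly cancelling solutions that differ in one variable.

**Terms.** A *term* is a triple $(\beta,A,g)$. Here $\beta$ is a clause set, $U=\{1\}\cup V(\beta)$ is the set of *seen* variables, and $A\subseteq U$ is the set of *active* variables. The function $g$ depends only on the variables in $U\setminus A$. It must vanish unless every clause of $\beta$ has a true literal on $U\setminus A$.

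The *value* of the term at $\alpha$ is $\mathbf 1\{\beta\subseteq\alpha\}\langle g\,t_A\rangle_\alpha$. We start from $(\emptyset,\{1\},1)$, whose value is $\langle t_1\rangle_\alpha$.

**Expansion at $v\in A$.** Let $\beta\subseteq\alpha$, and let $I_c$ indicate that $v$ supports $c$. Flipping $t_v$ negates $g\,t_A$. So the solutions of $\alpha$ at which $v$ supports no clause cancel in pairs. Where $g\ne0$, the variable $v$ supports no clause of $\beta$. Inclusion–exclusion gives
$$\langle g\,t_A\rangle_\alpha=\sum_{\emptyset\ne\gamma\subseteq\alpha\setminus\beta}(-1)^{|\gamma|+1}\Big\langle g\,t_A\prod_{c\in\gamma}I_c\Big\rangle_\alpha ,$$
where all clauses of $\gamma$ contain $v$. We call $v$ the *parent* of these clauses.

A *slot* of $\gamma$ is a pair $(c,u)$ with $c\in\gamma$ and $u\in V(c)\setminus v$. It is *clean* if $u\notin U$ and $u$ occurs in no other clause of $\gamma$. Otherwise it is *dirty*. Let $N$ be the set of variables in clean slots, and let $s_u$ be the sign of $u\in N$. Let $I_\gamma$ indicate that the literal of $v$ is true in every clause of $\gamma$ and that all dirty literals are false. Then
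$$\prod_{c\in\gamma}I_c=I_\gamma\prod_{u\in N}\frac{1-s_ut_u}2 .$$
Multiplying out replaces the term by the terms
$$\Big(\beta\cup\gamma,\ \ (A\setminus V(\gamma))\cup S,\ \ \pm2^{-|N|}\,g\,t_{A\cap V(\gamma)}\,I_\gamma\Big),\qquad S\subseteq N. \tag{6}$$
Here $\gamma$ ranges over all nonempty sets of clauses that contain $v$ and are not in $\beta$. These are valid terms, because the now inactive variable $v$ satisfies $\gamma$ wherever $I_\gamma\ne0$. They do not depend on $\alpha$, and their values sum to the original value at every $\alpha$.

**Refinement.** Expansion alone would lose a factor $2$ in the density. To recover it, consider a term (6) with $\gamma=\{c\}$ and no dirty slot. Its function is $\pm2^{1-k}g\,\mathbf 1\{t_v=s_{c,v}\}$. Let $P$ indicate that $c$ has a true literal on $N\setminus S$, and split
$$\mathbf 1\{t_v=s_{c,v}\}=q+\tfrac12s_{c,v}P\,t_v,\qquad q=(1-P)\mathbf 1\{t_v=s_{c,v}\}+\tfrac12P .$$
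The first piece gives a term in which $v$ is inactive, and
$$\|q\|^2=\tfrac14\big(1+2^{-|N\setminus S|}\big). \tag{7}$$
The second piece gives a term in which $v$ is active. It is valid because $P\ne0$ means that inactive variables satisfy $c$. We expand it at $v$ once more, this time without refinement.

A *round* consists of an expansion at the smallest active variable, together with these refinements and second expansions. After its round, a variable is never active again.

Apply rounds until no active variable remains, discarding all terms with $|\beta|>D_0$. Each round adds a clause, so the process ends. Let $u_\beta$ be the sum of the functions of the final terms with clause set $\beta$. Discarded terms have value zero when $|\alpha|\le D_0$, so the hypothesis of Lemma 3.1 holds.

We distinguish terms by their histories. For a term, let $d$ count the dirty slots in its history. Let $\mu$ count the clauses added in rounds that added at least two clauses.

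**Lemma 3.2.** *For every $\beta$, the final terms with clause set $\beta$ satisfy*
$$\sum k^{-2d}2^{-\mu}\le(1+2k^{-2})^{k|\beta|}.$$

*Proof.* Record which of the $k|\beta|$ clause–variable incidences were dirty slots. For each dirty slot, also record whether its variable was ever active.

Delete the dirty slots from the incidence graph of $\beta$. Each clause was attached to its parent, and each clean slot introduced a new variable. Variables first seen in dirty slots never become active. So what remains is a tree containing variable $1$ and all the clauses, together with isolated variables. Rooting the tree at $1$ recovers the parent of every clause, and hence also $\mu$.

Next consider a variable introduced by a clean slot. If it occurs in a dirty slot, the record says whether it was placed in $S$. If it does not, it was placed in $S$ exactly when it is a parent, since only its own round could deactivate it.

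The order of the rounds is fixed by the rule. It remains to specify, for each round that added $j\ge2$ clauses, whether they were added together or which one came first. This gives $j+1\le2^j$ options. So a record corresponds to at most $2^\mu$ histories. Summing $k^{-2d}$ over all records proves the bound. ∎

Put $p_*=\bar p\,(1+2k^{-2})^k$, and give a term the *weight*
$$p_*^{|\beta|}\,k^{2d}\,2^\mu\,k^{-|A|}\,\|g\|^2 .$$

**Lemma 3.3.** *Under the hypotheses of Theorem 2, a round does not increase the total weight of the retained terms.*

*Proof.* Consider first one expansion with $|\gamma|=j$, ignoring the factor $2^\mu$. If $\gamma$ has $d'$ dirty slots, then $|N|=j(k-1)-d'$. The new active set has size at least $|A|-1-d'+|S|$, and the new function has squared norm at most $4^{-|N|}\|g\|^2$. Summed over $S$, the ratio of new weight to old weight is at most
$$k\,p_*^j\Big(\frac{1+1/k}4\Big)^{j(k-1)}(4k^3)^{d'} .$$

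The sum over $\gamma$ is at most $(kM/n)^j/j!$ times the average over $j$ independent uniform clauses containing $v$. Reveal their other variables one at a time. Call a variable a *repeat* if it lies in $U$ or was revealed earlier. Since $|\beta|+j\le D_0$, each is a repeat with conditional probability at most $kD_0/(n-k)\le2k^{-9}$. If there are $R$ repeats, then $d'\le2R$, so
$$\mathbb E\,(4k^3)^{d'}\le\mathbb E\,(1+16k^6)^R\le(1+32k^{-3})^{j(k-1)} .$$
When the average is restricted to $d'\ge1$, we may subtract $1$ from this bound.

Thus expansions with $j$ clauses have total ratio at most $ky^j/j!$, where
$$y=p_*\frac{kM}n\Big(\frac{(1+1/k)(1+32k^{-3})}4\Big)^{k-1}\le\frac{4(1-\epsilon)+o_k(1)}k .$$
Here we used $p_*M=(1+o_k(1))m$. A round has four kinds of outcome.

1. *One clause, no dirty slot, first piece.* The functions $g$ and $q$ depend on disjoint variables. By (7), the ratio is at most
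$$k\,p_*\frac{kM}n\,4^{-k}\Big[\big(1+\tfrac1k\big)^{k-1}+\big(\tfrac12+\tfrac1k\big)^{k-1}\Big]\le1-\epsilon+o_k(1).$$
2. *One clause with a dirty slot.* The ratio is at most $ky\,[(1+32k^{-3})^{k-1}-1]=o_k(1)$.
3. *At least two clauses added together.* Including $2^\mu$, the ratio is at most $k\sum_{j\ge2}(2y)^j/j!=o_k(1)$.
4. *A second piece, expanded again.* The intermediate terms have total ratio at most $y$, with no factor $k$ because $v$ is still active. Including $2^\mu$, the final ratio is at most $2ky\,(e^{2y}-1)=o_k(1)$.

The four ratios sum to at most $1$ for large $k$. ∎

*Proof of Theorem 2.* By Cauchy–Schwarz and Lemma 3.2, $\bar p^{\,|\beta|}\|u_\beta\|^2$ is at most the total weight of the final terms with clause set $\beta$. By Lemma 3.3, the sum over $\beta$ is at most the initial weight $1/k$. Lemma 3.1 gives the first inequality. The second follows from
$$\mathbb E(f-t_1)^2\ge1-2\sqrt{\mathbb E[f^2]/k}+\mathbb E[f^2]\ge1-1/k.\qquad∎$$

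Theorem 1(ii) and Theorem 2 meet at the same leading constant, whereas the stronger guarantee of Theorem 1(i) needs a larger one. This leaves an open problem:

> *Does expected polynomial time hold all the way down to density $(1+\epsilon)\,4^k/(ek^2)$?*

# Appendices

## A Preliminaries

### A.1 Average-case complexity

Time is measured on a random access machine with words of $O(\log m)$ bits. A running time $T$ is *polynomial on average* if, for some $\rho>0$, the expectation $\mathbb E\,T^\rho$ is at most linear in the input length. This is the usual form of Levin's definition [Lev86] for a family of distributions. Expected polynomial time is a stronger requirement.

### A.2 Probability bounds

We use the following standard facts.

- Suppose each of $\ell$ indicators has conditional probability at least $p$ given the past. Then their sum stochastically dominates $\mathrm{Bin}(\ell,p)$. With "at most $p$", the domination is reversed.
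- A binomial variable $X$ of mean $\nu$ satisfies $\Pr[X\le\nu/2]\le e^{-\nu/8}$, $\Pr[X\ge2\nu]\le e^{-\nu/3}$ and $\Pr[X\ge s]\le(e\nu/s)^s$. The last bound also holds for Poisson variables.
- Suppose a function of $\ell$ independent inputs changes by at most $\Lambda$ when one input changes. Then it exceeds its mean by $s$ with probability at most $e^{-2s^2/(\ell\Lambda^2)}$ [McD89].
- A nonnegative supermartingale started at $z$ ever reaches $z'$ with probability at most $z/z'$.

## B Proof of efficiency of the search routines

### B.1 Efficiency of fractional local search

*Proof of Lemma 2.2.* Put $\psi_0=\min(\phi,1-\delta)$ and $\beta=1200(1+k\psi_0)$. We first analyze one step from a state with
$$(1-\psi)n<D\le(1-\psi+\delta)n,\qquad\psi\in[\psi_0,1-\delta]. \tag{8}$$
Expectations are conditional on the past. Let $z_v=\tau_v-x_v$ on $B$ and $z_v=0$ elsewhere. Define
$$\eta=\theta2^{-k},\qquad Y=\sum_{v\in V(c)}z_v\Gamma_v,\qquad Y_2=\sum_{v\in V(c)}\Gamma_v^2,\qquad Z=-2\eta Y+\eta^2Y_2 .$$
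Clipping cannot increase $D$, and rounding adds at most $2\xi$ per coordinate. So the next value $D'$ satisfies
$$D'-D\le Z+2k\xi. \tag{9}$$

Write $r=\|x\|^2/n$ and $N=(1+r/8)^{k-1}$. In the averages below, all factors in the products lie in $[3/4,5/4]$. Sampling them with or without replacement therefore gives the same result up to a factor $1+o(1)$, uniformly in $x$.

**Signal.** Consider a component $\mathcal A\supseteq S_t$ of the law of the next clause. Here $t$ agrees with $\tau$ on $B$. The sum of $Y$ over all $M$ clauses is zero, since flipping $s_{c,v}$ negates $\Gamma_v$. So the mean of $Y$ on $\mathcal A$ is $|\mathcal A|^{-1}\sum_{c\notin\mathcal A}(-Y)$.

A clause outside $\mathcal A$ is violated by $t$, and hence
$$-Y=\sum_{v\in V(c)\cap B}|z_v|\prod_{u\in V(c)\setminus v}\Big(1+\frac{t_ux_u}4\Big)\ge0 .$$
Every clause inside $B$ that is violated by $\tau$ lies outside $\mathcal A$, because it would destroy satisfiability. Keep only these clauses, and use $|z_v|\ge z_v^2/2$ and $|\mathcal A|\le M$. This gives
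$$\mathbb EY\ge(1-o(1))\frac{kD}{2^{k+1}n}\,\Sigma^{k-1},\qquad\Sigma=\frac1n\sum_{u\in B}\Big(1+\frac{\tau_ux_u}4\Big).$$

By (8) and $|B|\ge(1-\delta)n$,
$$2\sum_{u\in B}\tau_ux_u=|B|+\sum_{u\in B}x_u^2-D\ge(r+\psi-3\delta)n .$$
Since $r\le1$, it follows that
$$\Sigma\ge1+\frac r8+\frac\psi8-2\delta\ge\Big(1+\frac r8\Big)\Big(1+\frac\psi9\Big)(1-2\delta).$$
Now $(1+\psi/9)^{k-1}\ge e^{k\psi/15}$ and $(1-2\delta)^{k-1}\ge0.99$. Therefore
$$\mathbb EY\ge\frac{kD}{2^{k+2}n}\,N\,e^{k\psi/15}. \tag{10}$$

**Noise.** Fix $V(c)=V$ and let the signs be uniform. Expanding $Y$ in the signs, and using Cauchy–Schwarz with $|S|\le2^{|S|-1}$, gives
$$\mathbb E_{\rm signs}Y^2=\sum_{\emptyset\ne S\subseteq V}\Big(\sum_{v\in S}z_v\prod_{u\in S\setminus v}\frac{x_u}4\Big)^2\le\sum_{v\in V}z_v^2\prod_{u\in V\setminus v}\Big(1+\frac{x_u^2}8\Big).$$
Also $\mathbb E_{\rm signs}\Gamma_v^2=\prod_{u\in V\setminus v}(1+x_u^2/16)$. By (A1), the true law is at most $8/7$ times the uniform law. Averaging over $V$ yields
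$$\mathbb EY^2\le2kN\frac Dn,\qquad\mathbb EY_2\le2kN. \tag{11}$$

**Exponential drift.** Put $g=1+k\psi$ and $u=k4^{-k}ND/n$. The function $(1-\psi)(1+k\psi)$ is concave and is at least $k\delta$ at both ends of $[0,1-\delta]$. Hence $gD/n\ge1/400$.

There is an absolute $c_1\in(0,1)$ with $e^{k\psi/15}\ge2c_1g^3$. For $\theta\le1$, the definition of $\Gamma$ gives
$$\eta^2Y_2\le\theta^2k(5/8)^{2k}\le1,\qquad|Z|\le5\theta k(5/8)^k .$$
Together with (10) and (11), these bounds give
$$\mathbb EZ\le-c_1\theta ug^3+800\,\theta^2ug,\qquad\mathbb EZ^2\le8\eta^2\mathbb EY^2+2\eta^2\mathbb EY_2\le1616\,\theta^2ug .$$

We have $\beta\le1200g\le1200(k+1)$, and $k(k+1)(5/8)^k$ is bounded in $k$. So a small absolute $\theta$ ensures $|\beta Z|\le1$. Use $e^s\le1+s+s^2$ for $|s|\le1$, and decrease $\theta$ if necessary. Then
$$\ln\mathbb Ee^{\beta Z}\le\beta\big(\mathbb EZ+\beta\,\mathbb EZ^2\big)\le-\tfrac12\beta c_1\theta ug^3\le-2\beta\kappa k4^{-k}g^2,\qquad\kappa=\frac{c_1\theta}{1600}.$$
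Choose $\xi\le\kappa4^{-k}/2$. By (9), whenever (8) holds,
$$\mathbb E\exp\Big(\beta\big(D'-D+\kappa k4^{-k}g^2\big)\Big)\le1. \tag{12}$$

**Following a schedule.** Define
$$g_i=1+k\psi_i,\qquad\psi_{i+1}=\min\big\{1-\delta,\ \psi_i+\kappa k4^{-k}g_i^2/n\big\}.$$
For large $n$ we have $g_{i+1}\le2g_i$. So each uncapped step lowers $1/g_i$ by at least $\kappa k^24^{-k}/(2n)$. Either $\psi_0=1-\delta$ already, or $g_0=1+k\phi$. In both cases, $C_1=3/\kappa$ ensures $\psi_\ell=1-\delta$.

Let $D_i$ be the value of $D$ after $i$ steps, and put $E_i=D_i-(1-\psi_i)n$. Then $E_0\le0$, and the increments of $E_i$ are $O(1)$. By (12), $e^{\beta E_i}$ is a supermartingale while $0<E_i\le\delta n$.

To exceed $\delta n$, the process must enter $(0,O(1)]$ at some time and then pass $\delta n$ before returning to $(-\infty,0]$. The supermartingale bound and a union bound over the entry time show that this has probability at most
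$$\ell\,e^{O(1)-\beta\delta n}\le e^{-3\phi n-n/k}.$$
Here we used $\ell=O(n)$ and $\beta\delta=3\psi_0+3/k\ge3\phi+2/k$.

Outside this event, $D_\ell\le2\delta n$. Each variable of $B$ whose coordinate is zero or has the wrong sign contributes at least $1$ to $D_\ell$. So at least $|B|-2\delta n\ge(1-3\delta)n$ signs are correct. ∎

### B.2 Efficiency of the message-passing start

*Proof of Lemma 2.3.* Fix a solution $t$ of the prefix. Since $D(x)\le\|x-t\|^2$, it suffices to bound the latter. Put $\alpha=\lfloor\lambda4^k/k^2\rfloor$ and $\ell=\alpha n$. We first let the block consist of independent uniform clauses from $S_t$. By a change of signs, take $t=(1,\dots,1)$.

**Mean.** As $n\to\infty$, the neighborhood of fixed depth around a variable converges in total variation to the usual Poisson tree. In it, each variable has Poisson$(k\alpha)$ child clauses. Each clause has $k-1$ child variables and a sign pattern uniform among those other than $(-1,\dots,-1)$.

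Run (3) on this tree without discarding clauses. Let $q_j$ and $r_j$ be the first and second moments of a level-$j$ message. One summand of (3) has mean $(1+q_j)^{k-1}/(2^k-1)$, because its sum over all $2^k$ sign patterns is zero. Its second moment is at most $\frac{2^k}{2^k-1}(1+r_j)^{k-1}$. The compound Poisson formulas give
$$q_{j+1}=\frac{k\alpha}{(2^k-1)^2}(1+q_j)^{k-1},\qquad r_{j+1}\le q_{j+1}^2+\frac{k\alpha\,2^k}{(2^k-1)^3}(1+r_j)^{k-1}.$$

Define $u_0=0$ and $u_{j+1}=\lambda e^{u_j}$. By induction on $j$, as $k\to\infty$ we have $kq_j\to u_j$ and $\limsup kr_j\le u_j$. Since $u_1=\lambda$ and $u_{j+1}\ge e\lambda u_j$ with $e\lambda>1$, the sequence diverges. Choose $L$ with $u_L\ge U+2$. The mean squared error at the root is then
$$1-2q_L+r_L\le1-\frac{U+2-o_k(1)}k .$$

Clipping cannot increase this error, and rounding adds at most $2\xi\le2\cdot4^{-k}$. Discarding matters only if some variable within distance $L$ has at least $\Delta$ child clauses. Exploring the tree until the first such variable bounds this probability by $(L+1)(k\Delta)^L2^{-\Delta}=o_k(1)/k$. The output is bounded, so convergence to the tree gives, for large $k$ and then large $n$,
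$$\mathbb E\|x-t\|^2\le\Big(1-\frac{U+1}k\Big)n .$$

**Concentration.** Replacing one clause can move at most $2k$ variables across the degree cutoff, and each of them has degree at most $\Delta+1$. So the two pruned blocks differ in at most $2+2k(\Delta+1)$ clauses. Both have maximum degree at most $\Delta$, and only outputs within distance $L$ of these clauses can change.

Hence $\|x-t\|^2$ changes by at most $\Lambda=2^{C_Lk}$, where $C_L$ depends only on $L$. By the bounded differences inequality, it exceeds its mean by $n/(2k)$ with probability $e^{-\Omega(n)}$.

**Transfer.** Let $\mathcal U$ consist of all clauses except those inside $B$ that are violated by $\tau$. Then
$$|\mathcal U|\le M'+k2^{-k^2}\binom nk .$$
The set $S_t$ lies in $\mathcal U$, and so does every component $\mathcal A$ of every later conditional law. All these sets have size at least $M'$. So each conditional law is within total variation distance $2k2^{-k^2}/(2^k-1)\le2^{-k^2}$ of the uniform law on $S_t$.

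Couple the true block with an independent block, one clause at a time. Except with probability $e^{-\Omega(n)}$, the two differ in at most $2^{1-k^2}\ell$ positions. This changes $\|x-t\|^2$ by at most $2^{1-k^2}\ell\Lambda\le n/(2k)$ for large $k$. Adding the two errors to the mean proves the lemma. ∎

## C The algorithms

Both algorithms stop as soon as Complete returns a solution. We set $\mathrm{sign}(0)=1$. The first block serves to create the backbone and is read only by Complete and by the final exhaustive search.

**Algorithm 1 (expected linear time).**

1. Split $\Phi$ into blocks of lengths $b$, $\lceil C_14^k/k^2\rceil n$, $b$, and the remainder.
2. For each stage $j=0,\dots,n$, each $\sigma\in\{\pm1\}^j$, and each of the first $2^j$ subsets $W$:
   - run Search on the second block from $(\sigma,0,\dots,0)$, and let $x$ be the signs of the result;
   - run Peel on $x$ and the third block to obtain $H$;
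   - run Complete on $x|_{H\setminus W}$ and the last block.
3. Try all $2^n$ assignments.

**Algorithm 2 (polynomial time on average).**

1. Split $\Phi$ into blocks of the four lengths in (5), and the remainder.
2. Run Start on the second block.
3. Run Search on the third block from the output of Start, and let $x$ be the signs of the result.
4. Run Peel on $x$ and the fourth block to obtain $H$.
5. For each stage $j=0,\dots,n$ and each of the first $2^j$ subsets $W$, run Complete on $x|_{H\setminus W}$ and the last block.
6. Try all $2^n$ assignments.
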